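\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\stage}[2]{\medskip\noindent\textbf{#1} (#2)\par\nopagebreak\medskip\noindent\ignorespaces}

\title{\scshape Packing linearly many Hamilton cycles online}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edges of $K_n$ arrive in uniformly random order, and each must be given one of $k$ colours on arrival. Briggs, Frieze, Krivelevich, Loh and Sudakov asked whether one can make every colour class Hamiltonian by the time the minimum degree reaches $2k$, and showed that one can when $k$ is fixed. We prove that this is possible, with probability tending to 1, for every $k\le (1/2-\eps)n$. We also show that, when $k\gg\log n$, the value of $k$ has to be known in advance.
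\end{abstract}
\noindent\textbf{MSC class:} 05C80, 05C45, 68W27

\section{Introduction}

In the Erd\H{o}s--R\'enyi random graph process, the edges of $K_n$ arrive one at a time in uniformly random order. Let $\tau_j$ be the first round at which the minimum degree is $j$. Many spanning structures appear as soon as the minimum degree permits, and one may ask whether they can be assembled equally early without knowledge of the future. We consider the following model. A player, \emph{Painter}, gives every arriving edge one of $k$ colours, immediately and irrevocably. Her aim is to obtain a Hamilton cycle in each colour. She clearly cannot succeed before round $\tau_{2k}$.

\paragraph{Packing Hamilton cycles in random graphs: known results.}
We write \emph{a.a.s.}\ (asymptotically almost surely) for ``with probability tending to 1 as $n\to\infty$''. The offline problem, where the whole graph is given in advance, has a long history.
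\begin{itemize}
\item Bollob\'as~\cite{Bol} and Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} showed that the process is a.a.s.\ Hamiltonian at round $\tau_2$. For fixed $k$, Bollob\'as and Frieze~\cite{BF} found $k$ edge-disjoint Hamilton cycles at round $\tau_{2k}$.
\item Frieze and Krivelevich~\cite{FK} conjectured that $G(n,p)$ a.a.s.\ contains $\lfloor\delta/2\rfloor$ edge-disjoint Hamilton cycles, where $\delta$ is its minimum degree. The proof was completed by Krivelevich and Samotij~\cite{KS}, Knox, K\"uhn and Osthus~\cite{KKO}, and K\"uhn and Osthus~\cite{KO}.
\end{itemize}
The online hitting time results known to us concern a bounded number of cycles.
\begin{itemize}
\item Briggs, Frieze, Krivelevich, Loh and Sudakov~\cite{BFKLS} proved that, for every fixed $k\ge2$, Painter can a.a.s.\ make all $k$ colour classes Hamiltonian by round $\tau_{2k}$.
\item Lee, Sudakov and Vilenchik~\cite{LSV} obtained a directed Hamilton cycle at round $\tau_2$ by orienting the edges online, and Anastos and Briggs~\cite{AB} packed a fixed number of directed Hamilton cycles online.
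\item Frieze, Krivelevich and Michaeli~\cite{FKM} obtained a Hamilton cycle at round $\tau_2$ by selecting $O(n)$ edges online. Anastos~\cite{Ana} showed that $(1+o(1))n$ edges do not suffice at round $\tau_2$, but do suffice slightly later.
\end{itemize}

\paragraph{The main result.} The following question is raised in~\cite{BFKLS} and answered there for $k=O(1)$.

\begin{question}\label{q}
Can Painter a.a.s.\ make all $k$ colour classes Hamiltonian by round $\tau_{2k}$?
\end{question}

For fixed $k$, each colour may receive $\Theta(n\log n)$ edges. For $k\gg\log n$, only $(1+o(1))kn$ edges arrive by round $\tau_{2k}$, so almost every edge must end up on the Hamilton cycle of its colour. We show that the answer is nevertheless positive.

\begin{theorem}\label{thm main}
Fix $\eps>0$. For every $k=k(n)$ with $1\le k\le(1/2-\eps)n$, Painter has a strategy with $k$ colours such that a.a.s.\ every colour class contains a Hamilton cycle at round $\tau_{2k}$.
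\end{theorem}

Since $K_n$ has fewer than $n/2$ edge-disjoint Hamilton cycles, this settles Question~\ref{q} except when $k=(1/2-o(1))n$, a range that we do not treat. Our strategy depends on $k$, and this cannot be avoided.

\begin{proposition}\label{prop}
Fix $\eps>0$ and let $\log n\ll k\le(1/2-\eps)n$. For every strategy with any number of colours, a.a.s.\ there is $j\le k$ such that fewer than $j$ colour classes are Hamiltonian at round $\tau_{2j}$.
\end{proposition}

\noindent\textbf{Outline of the proof of Theorem~\ref{thm main}.}
At round $\tau_{2k}$, a typical degree exceeds $2k$ by $\Theta(S)$, where $S=\sqrt{k\log n}+\log n$. We set aside $o(S)$ \emph{spare} colours and call the others \emph{main}. In each main colour, Painter superposes two random matchings to form an almost spanning linear forest. She then builds an expander on a small reserved set, attaches all paths to it, and closes a Hamilton cycle. No vertex of low degree ever gets three edges of one main colour. The spare colours receive all remaining edges, and they are robust enough to absorb the last edges at the vertices of lowest degree.

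Several ingredients come from earlier work. Lichev~\cite{Lic} builds $d$-connected graphs online by superposing greedy matchings, trimming to a well-connected part and attaching the other vertices to it. Stage~1 treats each colour as an online matching problem, as is common in online edge colouring~\cite{BSVW}. Stage~2 modifies the random greedy colouring algorithm, whose sets of free colours are tested against all fixed sets of colours in~\cite{DGS}. Lemma~\ref{lem two} is a martingale version of a case of Finner's inequality~\cite{Fin}. Rotations are due to P\'osa~\cite{Pos}, and our rule for the spare colours refines the priority rule of~\cite{BFKLS}.

\medskip\noindent\textbf{Notations.}
The vertex set is $V=[n]$, and we ignore inessential rounding. A pair is \emph{unseen} if it has not arrived yet. A \emph{linear forest} is a disjoint union of paths. We write $N[A]$ for the union of a vertex set $A$ and its neighbourhood. An event holds \emph{with very high probability} (w.v.h.p.) if it fails with probability $O(n^{-C})$ for every fixed $C$. Estimates already shown to hold a.a.s.\ are used without conditioning: later failure events are intersected with them, and martingales are stopped when one of them fails. If a rule becomes ill-defined, Painter gives up.

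\section{Preliminaries}

We let the pairs arrive at independent exponential times of rate $1/n$. Painter can simulate this clock, because the sorted arrival times are independent of the order of the edges. Put $q(t)=e^{-t/n}$, $p(t)=1-q(t)$ and $d(t)=(n-1)p(t)$, so that $\deg_t(v)\sim\mathrm{Bin}(n-1,p(t))$. Let $\tau$ be the time at which the minimum degree reaches $2k$, and define $T$ by
\[\Prob(\deg_T(v)<2k)=(\log n)/n.\]
Bounded $k$ is covered by~\cite{AKS,Bol,BFKLS}. Passing to subsequences, we may thus assume that we are in one of three regimes:
\begin{itemize}
\item \emph{sparse}: $k\to\infty$ and $k=o(\log n)$;
\item \emph{intermediate}: $k=\Omega(\log n)$ and $k\le\log^{100}n$;
\item \emph{dense}: $k>\log^{100}n$.
\end{itemize}
Implicit constants may depend on $\eps$ and on the constant in $k=\Omega(\log n)$. Set
\begin{gather*}
S=\sqrt{k\log n}+\log n,\qquad \omega=(\log n)^{1/200},\qquad \psi=(\log\log n)^{1/4},\qquad \theta=e^{-\sqrt{\log n}},\\
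R=S/\psi,\qquad y=S/\psi^2,\qquad R_0=S/\psi^3,\qquad \ell=S/\omega^3,\qquad r=S/\omega^{20},
\end{gather*}
except that $R=k$ in the sparse regime. There are $R$ spare colours. Outside the sparse regime, $S=O(k)$ and $S^2=\Theta(k\log n)$.

The \emph{compensator} of a counting process is the integral of its jump rate or, in discrete time, the sum of its conditional jump probabilities.

\begin{lemma}\label{lem count}
Let $N$ be a counting process with compensator $\Lambda$. For $x\ge a>0$,
\[\Prob(\exists t: N_t\ge x,\ \Lambda_t\le a)\le(ea/x)^x\quad\text{and}\quad\Prob(\exists t: N_t\le a/2,\ \Lambda_t\ge a)\le e^{-a/8}.\]
In particular, if $\Lambda=O(S/\omega)$, then $N\le R_0$ w.v.h.p.
\end{lemma}
\begin{proof}
Apply the maximal inequality to the supermartingale $\exp(\lambda N_t-(e^\lambda-1)\Lambda_t)$ with $e^\lambda=x/a$ and with $e^\lambda=1/2$.
\end{proof}

\begin{lemma}\label{lem decay}
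Let $Y_t\in[0,N]$ be a non-increasing pure jump process with jumps of size at most $2$. Suppose that, up to a stopping time, its drift is $-a(t)Y_t+e_t$, where $a\ge0$ is deterministic, $e_t\ge0$ and $\int e_t\,dt=O(\log n)$. Suppose also that $f(t)=\exp(-\int_0^ta)\ge n^{-2}$, and put $\lambda=(\log n)^{2/3}$. Then w.v.h.p., up to that stopping time,
\[Y_t=Y_0f(t)+O\big(\lambda\sqrt{Nf(t)}+\lambda^2\big).\]
\end{lemma}
\begin{proof}
Fix $t$. For $s\le t$, the stopped process $Z_s=Y_sf(t)/f(s)$ is a martingale plus a term of size $O(\log n)$. Its jumps are at most 2, and its predictable quadratic variation grows at rate at most $2a(s)Z_sf(t)/f(s)$. Since $\int_0^ta(s)f(t)/f(s)\,ds\le1$, this variation is $O(Nf(t)+\lambda^2)$ as long as $Z_s\le2(Nf(t)+\lambda^2)$. Freedman's inequality~\cite{Fre} gives $\sup_{s\le t}|Z_s-Z_0|\le\lambda\sqrt{Nf(t)}+\lambda^2$ with probability $1-e^{-\Omega(\lambda^2)}$. Apply this at the $O(\log n)$ times when $f$ halves and at the end of the time interval.
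\end{proof}

\begin{lemma}\label{lem two}
Let $B\subseteq V$, and let $(M_u)_{u\in B}$ be piecewise constant martingales in a common filtration, with values in $[0,1]$ and independent initial values. Suppose that at most two of them jump at any moment. With probability $1-e^{-\Omega(n^{0.8})}$, at all times,
\[\Big|\sum_{u\in B}(M_u-\E M_u(0))\Big|\le n^{0.9}.\]
\end{lemma}
\begin{proof}
Put $\lambda=\pm n^{-0.1}/4$ and $N_u=1+\lambda(M_u-\E M_u(0))$. Since $\sqrt{xx'}-1\le\frac{x-1}2+\frac{x'-1}2$ and at most two factors change at once, $\prod_u\sqrt{N_u}$ is a supermartingale. Its initial expectation is at most 1. Now use $\log N_u\ge\lambda(M_u-\E M_u(0))-\lambda^2$ and the maximal inequality.
\end{proof}

The next two lemmas are deterministic.

\begin{lemma}\label{lem frac}
Let $\Gamma$ be a graph on $a\to\infty$ vertices with degrees $(1+O(\xi))\Delta$, where $\Delta=\Omega(a)$ and $\xi=o(1)$. Suppose that any two vertices are joined by $\Omega(a^2)$ paths of length $3$. Then the edges can be given weights $(1+O(\xi))/\Delta$ that sum to $1$ at every vertex.
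\end{lemma}
\begin{proof}
Start with weights $1/\Delta$. Put $\delta_u=1-\deg(u)/\Delta$ and
\[z_{uv}=\frac{\delta_u+\delta_v}{a-2}-\frac{\sum_x\delta_x}{(a-1)(a-2)}=O(\xi/a),\]
so that $\sum_{v\ne u}z_{uv}=\delta_u$. Divide $z_{uv}$ equally among the paths of length 3 between $u$ and $v$. Add each share to the two outer edges of its path and subtract it from the middle edge. This corrects all vertex sums. An edge lies on $O(a^2)$ such paths, so its weight changes by $O(\xi/a)$.
\end{proof}

Let $G$ be a graph on $N$ vertices and $I\subseteq V(G)$. We call $(G,I)$ an \emph{$\alpha$-expander} if $|N[A]\cap I|>3|A|$ whenever $1\le|A|\le\alpha N$. Let $M$ be a set of disjoint pairs in $V(G)\setminus I$, viewed as extra edges. A path or cycle in $G+M$ is \emph{admissible} if it contains every pair of $M$ that it meets. A pair is a \emph{booster} if adding it to $G$ joins two components of $G$, increases the length of a longest admissible path, or creates an admissible Hamilton cycle. At most $2N$ successive boosters are needed to obtain such a cycle.

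\begin{lemma}\label{lem posa}
If $(G,I)$ is an $\alpha$-expander, $\alpha N\ge1$ and $G+M$ has no admissible Hamilton cycle, then there are at least $\alpha^2N^2/2$ boosters.
\end{lemma}
\begin{proof}
Every component of $G$ has more than $\alpha N$ vertices, so we may assume that $G$ is connected. Let $P$ be a longest admissible path. All neighbours of its ends lie on $P$, as otherwise we could append a neighbour together with its partner in $M$, if it has one.

A rotation with pivot $v_i$ replaces a path $v_1\dots v_j$ with $v_iv_j\in E(G)$ by $v_1\dots v_iv_j\dots v_{i+1}$. It preserves admissibility if $v_i\in I$. Fix one end of $P$, and let $Q$ be the set of other ends obtainable by such rotations. Every edge deleted by a rotation meets $Q$. So a vertex of $I$ that is neither in $Q$ nor next to $Q$ on $P$ keeps its neighbours on all these paths. It cannot be adjacent to $Q$ in $G$, since a rotation would then put one of those neighbours in $Q$. Hence $|N[Q]\cap I|\le3|Q|$, and $|Q|>\alpha N$.

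Repeating this with each vertex of $Q$ as the fixed end gives $\alpha^2N^2/2$ pairs that close an admissible cycle on $V(P)$. If this cycle is not spanning, one of its vertices has a neighbour outside it. Deleting a cycle edge not in $M$ at that vertex yields a longer admissible path.
\end{proof}

Finally, we collect the facts about the uncoloured process that we need.

\begin{lemma}\label{lem graph}
Let $T'=T+CS$ for a large constant $C$, and fix $\alpha>0$.
\begin{enumerate}[(i)]
\item We have $d(T)-2k=\Theta(S)$ and $q(T')\ge\eps$, and a.a.s.\ $T<\tau\le T'$. In the sparse regime, $T=(1+o(1))\log n$. In the intermediate regime, $T-2k\ge(1+\Omega(1))\log n$.
\item For every small enough constant $\eta>0$, we have $\Prob(\deg_{T-\eta S}(v)\le2k+\eta S)\le n^{-0.99}$.
\item Outside the sparse regime, $\Prob(\deg_{T-3y}(v)<2k-R)\le\theta/n$.
\item A.a.s.\ the following hold at time $T'$. Every vertex forms unseen pairs with $\Omega(n)$ even vertices. Between any two disjoint sets of size at least $\log^2n$, a fraction at least $\eps/2$ of the pairs is unseen. Every triple $(G,I,M)$ as in Lemma~\ref{lem posa} with $V(G)\subseteq V$, $N\ge n^{1/3}$ and $|E(G)|\le N^{3/2}$ has $\Omega(N^2)$ unseen boosters.
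\end{enumerate}
\end{lemma}
\begin{proof}
Write $d,p,q$ for the values at time $T$, and put $b_j=\Prob(\deg_T(v)=j)$. Then
\begin{equation}\label{eq ratio}
\frac{b_{j+1}}{b_j}=1+\frac{d-j-q}{(j+1)q}.
\end{equation}
Chernoff's inequality gives $d\le2k+O(S)$, hence $q(T')\ge\eps$, and also $\tau\le T'$ a.a.s. Two given vertices both have degree below $2k$ at time $T$ with probability at most $\Prob(\mathrm{Bin}(n-2,p)<2k)^2$. Moreover, $\Prob(\mathrm{Bin}(n-2,p)=j)=b_j\big(1+\frac{d-j}{(n-1)q}\big)$, and the values $j<d-n^{2/3}$ are negligible. The second moment method thus gives $\tau>T$ a.a.s.

In the sparse regime, $e^{-T}\le\Prob(\deg_T(v)<2k)\le e^{-T+o(\log n)}$, which determines $T$. Then (ii) follows from the bound $\Prob(X\le x)\le e^{-\E X}(e\E X/x)^x$ for binomial $X$ and $x\le\E X$.

Consider the other regimes. Clearly $d\ge2k-1$. If $d-2k=o(S)$ along a subsequence, comparison with the mode via~\eqref{eq ratio} gives $b_{2k-1}\ge n^{-1/2-o(1)}$, a contradiction. In the intermediate regime, Stirling's formula gives
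\[(\log n)/n\ge b_{2k-1}=\Theta(k^{-1/2})(T/2k)^{2k-1}e^{-(T-2k)}.\]
Since $(2k-1)\log(T/2k)=\Omega(S)$, this completes (i).

The ratios~\eqref{eq ratio} are at least $e^{\Omega(S/k)}$ for $j\le2k$, and at most $e^{O(S/k)}$ for $j\ge k$. Shifting the indices in the sum of the $b_j$ therefore gives
\[\Prob(\deg_T(v)\le2k+3\eta S)\le n^{-1+O(\eta)+o(1)},\qquad\Prob(\deg_T(v)<2k-R/2)\le n^{-1}e^{-\Omega((\log n)/\psi)}.\]
By Markov's inequality, $\Prob(\deg_{T-x}(v)\le j)\le2\Prob(\deg_T(v)\le j+2x)$, so (ii) and (iii) follow.

Part (iv) follows from Chernoff's inequality and union bounds. In its last statement there are $\exp(O(N^{3/2}\log n))$ triples, and by Lemma~\ref{lem posa} each fails with probability $e^{-\Omega(N^2)}$.
\end{proof}

\section{Proof for the main colours}

This section concerns the intermediate and dense regimes. Put $t_5=T-\sqrt{RS}$. Put $t_4=2k+\eta S$ in the intermediate regime and $t_4=T-\eta S$ in the dense regime. By Lemma~\ref{lem graph}, we may fix $\eta$ so small that part (ii) holds, that $d(t_4)-2k$ and $t_5-t_4$ are $\Omega(S)$, and that $t_5-t_4\ge(1+\Omega(1))\log n$.

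Call a vertex $v$ \emph{late} if $\deg_{T-3y}(v)<2k-R$, or if fewer than $200R$ edges arrive at $v$ during $(t_4,t_5]$. As $R=o(S)$, the second event has probability at most $n^{-1-\Omega(1)}$. Hence
\begin{equation}\label{eq late}
\Prob(v\text{ is late})\le2\theta/n,
\end{equation}
and a.a.s.\ no vertex is late.

Split the $k-R$ main colours into two \emph{types}, namely $k_1$ \emph{bulk} colours and $k_2$ \emph{buffer} colours. In the dense regime $k_2=\sqrt k\log^{20}n$, and in the intermediate regime $k_1=0$. Before the process starts, each vertex independently \emph{reserves} $\ell$ uniformly random colours of each non-empty type. Let $W_c$ be the set of vertices that reserve $c$. For a colour $c$ of type $i$, put $\varphi=\ell/k_i$ and $w=\varphi n\ge\sqrt n$. Then $|W_c|=(1+o(1))w$ w.v.h.p.

Each main colour $c$ has two \emph{slots}, which are initially \emph{free} at every vertex outside $W_c$. In Stages~1 and~2, an edge of colour $c$ uses up one of these slots at both its ends. These edges will form a linear forest $L_c$ on $V$. An edge that is not given a main colour is called \emph{spare}. The \emph{main degree} of a vertex is the number of its edges that have a main colour.

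\stage{Stage 1: matchings in the bulk colours.}{times $0$ to $t_1$}
In the intermediate regime this stage is empty and $t_1=0$. In the dense regime, let $K=2k_1$, let $F_v$ be the set of bulk slots free at $v$, and let $A_s$ be the set of vertices at which the slot $s$ is free. Define $\rho(t)$ and $\mu(t)$ by
\[\rho(0)=1,\qquad\rho'=-\mu\rho,\qquad\mu=\frac{q\rho}{(\rho\sqrt K+\log^2n)^2},\]
and define $t_1$ by $\rho(t_1)=K^{-1/2}$. Separating the variables gives
\begin{equation}\label{eq t1}
np(t_1)=\int_{K^{-1/2}}^1\Big(\sqrt K+\frac{\log^2n}{\rho}\Big)^2d\rho=K+O(\sqrt K\log^4n).
\end{equation}

For a slot $s$ of colour $c$, let $\Gamma_s$ be the graph on $A_s$ of the unseen pairs that would not close a cycle in $L_c$. At every moment, Painter uses Lemma~\ref{lem frac} to choose weights $f_s$ on the edges of $\Gamma_s$ that sum to 1 at each vertex. An arriving edge $uv$ gets the slot $s$ with probability $n\mu f_s(uv)$, where $f_s=0$ outside $\Gamma_s$. Thus every free bulk slot at every vertex is used up at rate exactly $\mu$.

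\begin{lemma}\label{lem bulk}
A.a.s.\ this rule is well-defined until time $t_1$. At that time, $|F_v|\le r$ for all $v$ and $|A_s|=O(nr/k_1)$ for all $s$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem decay} up to the first failure of the rule. For $|F_v|$ and $|A_s|$, we have $a=\mu$ and $e_t=0$. For $|F_u\cap F_v|$, we have $a=2\mu$ and $e_t\le1/n$. For the number of $u\in A_s$ with $uv$ unseen, we have $a=\mu+1/n$ and $e_t\le\mu$. In the last two cases, $e_t$ accounts for the arrivals that were counted twice.

Put $\xi=(\log n)/\sqrt{\rho K}$, so that $\varphi\le\xi=o(1)$. The cycle condition excludes at most one pair at each vertex. So w.v.h.p.\ $|A_s|\le2\rho n$, $|F_v|\le2\rho K$, all degrees in $\Gamma_s$ are $(1+O(\xi))q\rho n$, and $|F_u\cap F_v|\le(\rho\sqrt K+\log n)^2$.

Lemma~\ref{lem graph}(iv), applied to disjoint parts of two neighbourhoods in $\Gamma_s$, provides the paths required by Lemma~\ref{lem frac}. Hence $f_s=(1+O(\xi))/(q\rho n)$ on $\Gamma_s$, and
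\[\sum_sn\mu f_s(uv)\le(1+O(\xi))\Big(\frac{\rho\sqrt K+\log n}{\rho\sqrt K+\log^2n}\Big)^2<1,\]
because $\xi\ll\min\{1,\log^2n/(\rho\sqrt K)\}$. So the rule does not fail. The last two claims follow from $\sqrt K=o(r)$.
\end{proof}

Call an edge of this stage \emph{left over} if it gets no bulk colour. W.v.h.p.\ all degrees at time $t_1$ are $d(t_1)+O(S)$. By~\eqref{eq t1} and Lemma~\ref{lem bulk}, every vertex is thus in at most $b=\sqrt k\log^5n$ leftover edges.

When a leftover edge $uv$ arrives, it draws a uniformly random buffer slot $s$, of colour $c$ say. It gets this slot unless $u$ or $v$ is \emph{blocked}, that is, lies in $W_c$ or on an earlier edge that drew a slot of colour $c$. In that case the edge is spare, and $s$ is \emph{discarded} (ceases to be free) at each end where it was free.

Given the graph and the bulk colouring, the number of these spare edges at a vertex has compensator $O(b^2/k_2)=O(r/\omega)$. For a fixed colour, w.v.h.p.\ $O(nb/k_2)$ vertices are ever blocked, and they meet $O(nb^2/k_2)$ leftover edges. The number of spare edges that draw this colour thus has compensator $O(nb^2/k_2^2)$, and is $O(nr/k_2)$ w.v.h.p.

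\stage{Stage 2: matchings in the buffer colours.}{times $t_1$ to $t_2$}
From now on, $K=2k_2$ and $F_v$ is the set of buffer slots free at $v$. Put
\[m=r^2/(4K),\qquad\beta=\theta+\omega/r.\]
In both regimes we have $K\le n^{0.6}$, $K/m\le(\log n)^{O(1)}$, $m=\Omega(\log^{0.8}n)$ and $\beta K=O(r/\omega)$. Let $\Sigma=2(k-R)-O(\ell)$ be the number of main slots initially free at a vertex, and define $t_2$ by $d(t_2)=\Sigma-5r$. Then $0<t_2-t_1=O(K)$.

A vertex $v$ is \emph{active} while $|F_v|>r$, so all vertices are active during Stage~1. Suppose that an edge $uv$ arrives with $u,v$ active and $|F_u\cap F_v|>m$. With probability $1-\beta$, Painter draws a uniformly random slot in $F_u\cap F_v$, and gives it to $uv$ unless this closes a cycle in that colour. All other edges are spare.

Let $\lambda_{v,s}$ be the rate at which this rule uses up a slot $s\in F_v$ at an active vertex $v$. Painter also discards $s$ at $v$ at rate $q(t_1)/|F_v|-\lambda_{v,s}$. As a result, in both stages, all elements of $F_v$ are equally likely to be removed next, and at most two of the sets $F_v$ change at once.

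\begin{lemma}\label{lem buffer}
A.a.s., throughout Stage~2, every active vertex $v$ and every $s\in F_v$ satisfy
\begin{equation}\label{eq rate}
(1-2\beta)\,q(t_1)/|F_v|\le\lambda_{v,s}\le q(t_1)/|F_v|.
\end{equation}
Moreover, the following hold at time $t_2$.
\begin{enumerate}[(a)]
\item Every vertex $v$ has main degree at least $\min\{\deg_{t_2}(v),2(k-R)\}-O(R_0)$.
\item For every colour $c$ of type $i$, we have $\sum_{v\notin W_c}(2-\deg_{L_c}(v))=O(nr/k_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Stop the stage if~\eqref{eq rate} fails. Until then, an active vertex discards slots and receives spare edges at rate $O(\beta)$. Consider the total number of slots discarded at $v$ and of spare edges received by $v$ while active. Over both stages it has compensator $O(r/\omega)$, so it is at most $R_0$ w.v.h.p.

Call $v$ \emph{typical} if this number is at most $r$ and $|\deg_{t_2}(v)-d(t_2)|\le r$. This fails with probability $e^{-\Omega(r^2/k)}\le\theta^3$, so a.a.s.\ all but $\theta^2n$ vertices are typical. Each of the $\Sigma$ slots at $v$ is used, discarded or free, and at most $r$ bulk slots are free after Stage~1. Hence a typical vertex always has $|F_v|\ge2r$, and it has $|F_v|\le7r$ if time $t_2$ is reached.

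We next prove two estimates for a fixed set $F$ of at least $r$ buffer slots. For these, we condition on the graph process and the bulk colouring up to time $t_1$, which are independent of the buffer reservations and draws. Let $B_v$ be the set of $u$ with $uv$ unseen at time $t_1$. Then $|B_v|=(1+o(\theta))q(t_1)n$.

First, let $P_u$ be the probability that a uniformly random $r$-subset of $F_u$ has at most $m$ elements in $F$. This is a martingale, and it equals 1 if $|F_u\cap F|\le m$. Initially $|F_u\cap F|\ge|F|/2$ with probability $1-e^{-\Omega(|F|)}$, so the hypergeometric tail bound gives $\E P_u(0)\le e^{-\Omega(m)}$. By Lemma~\ref{lem two},
\begin{equation}\label{eq small}
|\{u:|F_u\cap F|\le m\}|\le\theta^2n.
\end{equation}

Second, for $s\in F$ put $M_u=\mathbf 1\{s\in F_u\}/|F_u\cap F|$. We freeze $M_u$ when $|F_u\cap F|$ reaches $m$, and set $M_u=0$ if this size is initially below $m$. When a uniformly random element of $F_u\cap F$ is removed, the expected change in $M_u$ is zero. So $M_u$ is a martingale with values in $[0,1/m]$.

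Initially $s\in F_u$ with probability $1-\varphi$. Given this, $|F_u\cap F|$ has mean $(1-\varphi)|F|+O(1)$ and variance $O(|F|)$, and is below $|F|/2$ with probability $e^{-\Omega(|F|)}$. Expanding its reciprocal to second order gives $\E M_u(0)=(1+O(1/r))/|F|$. Lemma~\ref{lem two}, applied to the martingales $mM_u$, shows that
\begin{equation}\label{eq sum}
\sum_{u\in B}M_u=(1+o(\beta))|B|/|F|\qquad\text{for }B=V\text{ and for each }B=B_v.
\end{equation}
Since $K\le n^{0.6}$, w.v.h.p.\ \eqref{eq small} and~\eqref{eq sum} hold for all $F$, all $s$ and all times.

Now take $F=F_v$ for an active vertex $v$. The sum $\sum_{u\in B_v}M_u$ agrees term by term with $n\lambda_{v,s}/(1-\beta)$, except for those $u$ that are inactive, are counted in~\eqref{eq small}, have become adjacent to $v$ since $t_1$, or would close a cycle. There are $O(\theta^2n)$ such vertices, and each contributes at most $1/m$. So $\lambda_{v,s}=(1-\beta+o(\beta))q(t_1)/|F_v|$, and~\eqref{eq rate} never fails.

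For (a), a vertex that is still active has at most $R_0$ spare edges, and an inactive vertex has main degree at least $\Sigma-2r-R_0$.

For bulk colours, (b) follows from Lemma~\ref{lem bulk}. Consider a buffer slot $s$. It was discarded $O(nr/k_2)$ times in Stage~1. In Stage~2, each of its at most $n$ removals is a discard with conditional probability $O(\beta)$, so w.v.h.p.\ there are $O(\beta n)=O(nr/k_2)$ further discards. Finally, by~\eqref{eq sum} with $B=V$ and $F$ the set of all buffer slots, $s$ is free at no more than $7r\cdot2n/K$ typical vertices. The $\theta^2n$ other vertices are negligible.
\end{proof}

Let $U=\{v:\deg_{t_2}(v)<d(t_2)-r\}$. A.a.s.\ $|U|\le\theta^2n$. Since $U$ is independent of the reservations, also $|U\cap W_c|\le\theta w$ for all $c$. At time $t_2$, each vertex of $U$ has $O(R_0)$ spare edges, and each other vertex has main degree $2(k-R)-O(R_0)$.

\stage{Stage 3: expanders on the reserved sets.}{times $t_2$ to $t_3=t_2+S/\omega$}
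A pair is \emph{crowded} for a type if its ends have more than $2\ell\varphi$ reserved colours of that type in common. Since $\ell\varphi\ge(\log n)/\omega^6$, a pair in $W_c$ is crowded for the type of $c$ with probability at most $\theta^2$. Given the reservations of one end $u$, these events are independent for different other ends. So w.v.h.p.\ each $u\in W_c$ lies in at most $\theta w$ such pairs inside $W_c$.

Painter uses the following \emph{reserve rule}. Suppose that $uv$ arrives with $u,v\notin U$. For each type for which $uv$ is not crowded, each colour of that type reserved by both ends is chosen with probability $1/(4\ell\varphi)$. These probabilities sum to at most 1. Thus every unseen uncrowded pair in $W_c\setminus U$ becomes an edge of colour $c$ at rate $1/(4\ell w)$. These edges are not added to $L_c$.

\begin{lemma}\label{lem reserve}
A.a.s., for every colour $c$ of type $i$, there is $W_c^*\subseteq W_c\setminus U$ with $|W_c\setminus W_c^*|=O(nr/k_i)$ and the following property. Let $G_c$ be the graph of edges of colour $c$ inside $W_c^*$, and let $I_c$ be the set of odd vertices of $W_c^*$. Then $(G_c,I_c)$ is a $\frac1{400}$-expander with $O(\omega^2w)$ edges.
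\end{lemma}
\begin{proof}
The bound on the number of edges follows from Lemma~\ref{lem count}. Put $\gamma=r/\ell=\omega^{-17}$, so that $\gamma w=nr/k_i$. Let $I$ be the set of odd vertices of $W_c\setminus U$, and take neighbourhoods in colour $c$.

Consider sets $A\subseteq W_c\setminus U$ and $D\subseteq I$ with $\gamma w\le|A|\le w/100$ and $|D|=3|A|$. By Lemma~\ref{lem graph}(iv), the number of edges of colour $c$ between $A$ and $I\setminus(A\cup D)$ has compensator $\Omega(\omega^2|A|)$. There are $\exp(O(|A|\log\omega))$ choices of $A$ and $D$ of these sizes. So w.v.h.p.\ $|N[A]\cap I|>3|A|$ for all such $A$.

Let $B\subseteq W_c\setminus U$ be a largest set with $|B|\le w/100$ and $|N[B]\cap I|\le3|B|$. Then $|B|<\gamma w$. Put $W_c^*=W_c\setminus(U\cup B)$. For non-empty $A\subseteq W_c^*$ with $|A|\le w/200$, maximality gives $|N[A\cup B]\cap I|>3|A|+3|B|$. Hence $|(N[A]\cap I)\setminus B|>3|A|$, as required.
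\end{proof}

\stage{Stage 4: attaching the paths.}{times $t_3$ to $T-y$}
The even vertices of $W_c^*$ are the \emph{portals} of $c$. Place $2-\deg_{L_c}(v)$ \emph{tokens} of colour $c$ on every vertex $v\notin W_c^*$. A colour of type $i$ has $O(nr/k_i)=o(w)$ tokens, so there are $O(nr)$ tokens in all. Each vertex outside $U$ holds $O(R_0)$ of them.

Put $J=\omega^9$ and $H=S/\omega^{10}$. Vertices will receive coloured \emph{marks}. A vertex $u$ is \emph{$c$-usable} if it has two neighbours in $L_c$, and each of these three vertices has degree 2 in $L_c$, lies outside $U$, has no mark of colour $c$, and has fewer than $H$ marks. Whenever $u$ is used below, all three get a mark of colour $c$.

Suppose that $\deg_{L_c}(v)\le1$, that $\deg_{L_c}(u)=2$ and that $uv\notin L_c$. Then $L_c+vu-ux$ is a linear forest for at least one neighbour $x$ of $u$: if $u$ and $v$ lie on the same path, take the neighbour towards $v$. We call such a neighbour \emph{valid}. A token of colour $c$ goes through three phases, and all edges it takes get colour $c$.
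\begin{itemize}
\item \emph{Moving.} The token, at $v$, takes an edge $vu$ with $u$ $c$-usable. For a valid neighbour $x$ of $u$, we replace $L_c$ by $L_c+vu-ux$, and the token moves to $x$.
\item \emph{Branching.} The token takes $J$ edges $xu$, each with $u$ $c$-usable, and $L_c$ does not change. After the last one, the token places a \emph{request} at each of the $2J$ neighbours of these vertices $u$.
\item \emph{Closing.} The token takes an edge $hz$, where $z$ is a portal of $c$ that is isolated in $L_c$, and $h$ holds one of its requests and is currently valid for the corresponding edge $xu$. We replace $L_c$ by $L_c+xu-uh+hz$, and the token and its requests disappear.
\end{itemize}
The marks ensure that no other token deletes an edge $uh$. So a closing token always has at least $J$ valid requests. They also ensure that a vertex gets at most $H$ requests in total, all of different colours. The graph $L_c$ remains a linear forest, and the tokens always record its missing degrees outside $W_c^*$.

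A vertex is \emph{busy} while it holds a moving or branching token, and it keeps these tokens in a queue. When an edge arrives, Painter tries with probability $1/2$ to close a token. To do so, she picks an end $h$ of the edge and a type uniformly at random. She then serves a uniformly random request of that type at $h$ among those that the edge can close, if there are any. If no token is closed, she gives the edge to the first token in the queue of one of its ends, provided that such a token can take it. Otherwise the edge is spare.

The tokens take $O(Jnr)$ edges and create $O(Jnr)$ marks, of which $O(Jnr/k_i)$ have any given colour of type $i$. As $Jr/H=1/\omega$, for each $c$ all but $O(n/\omega)$ vertices are $c$-usable at all times.

\begin{lemma}\label{lem busy}
A.a.s.\ the following hold.
\begin{enumerate}[(a)]
\item The time integral of the number of busy vertices is $O(nS/\omega^{11})$.
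\item A vertex outside $U$ receives $O(R_0)$ edges while busy, and $O(R_0)$ edges of main colours in this stage.
\item A vertex of $U$ has $O(R_0)$ spare edges in total as long as it is busy, and it receives no edges of main colours afterwards. Its main degree never exceeds $2(k-R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each busy vertex lies in $\Omega(n)$ unseen pairs that its first token can take, and such a pair gets a main colour on arrival. Only $O(Jnr)=O(nS/\omega^{11})$ edges get a main colour, so (a) follows from Lemma~\ref{lem count}.

An edge arriving at a busy vertex goes to the first token of that vertex, unless it closes a token or its other end is busy or unusable. At most $H+2\ell$ edges at a vertex close tokens. By (a), the number of other exceptions has compensator $O(S/\omega)$. So w.v.h.p.\ each vertex has $O(R_0)$ exceptions.

The queue of a vertex outside $U$ needs at most $O(R_0)+HJ=O(R_0)$ edges in total, and at most $H+2\ell$ other edges at this vertex get a main colour. This gives (b). A vertex of $U$ is never marked and is not a portal, so it gets edges of main colours only by moving its initial tokens. It also receives at most $R_0$ edges in Stage~3 w.v.h.p. This gives (c).
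\end{proof}

\begin{lemma}\label{lem branch}
A.a.s.\ every token has finished branching by time $T-2y$.
\end{lemma}
\begin{proof}
Consider a token that starts at $v$. By Lemma~\ref{lem busy}, the following holds up to and including the moment when it moves:
\begin{equation}\label{eq waiting}
\deg(v)\le2k-3R/2,\quad\text{or $v$ has received at most $R$ edges since $t_3$.}
\end{equation}
Since no vertex is late, the token moves at some time $\sigma\le T-3y$, to a vertex $x\notin U$. By Lemma~\ref{lem busy}(b), it finishes branching once $x$ has received $C_1R_0$ further edges, for some constant $C_1$. In the dense regime, w.v.h.p.\ every vertex receives $\Omega(y)\gg R_0$ edges during $(T-3y,T-2y]$, and we are done.

In the intermediate regime, condition on a history up to $\sigma$ in which $\sigma\le T-3y$, \eqref{eq waiting} holds and all degrees are polylogarithmic. The numbers of edges arriving at $x$ and at $v$ during $(\sigma,T-3y]$ are binomial with the same success probability $(\log n)^{O(1)}/n$. Their numbers of trials differ by $(\log n)^{O(1)}$. So the probability that $x$ receives fewer than $C_1R_0$ edges is at most twice the probability that $v$ does. In the latter event $v$ is late, by~\eqref{eq waiting}. By~\eqref{eq late}, a union bound over the at most $2kn$ possible tokens gives failure probability $O(k\theta)=o(1)$.
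\end{proof}

\begin{lemma}\label{lem close}
A.a.s.\ no token remains at time $T-y$.
\end{lemma}
\begin{proof}
The reservations are independent of the graph process, and only $o(w)$ vertices of $W_c$ are removed or used. So, by Lemma~\ref{lem graph}(iv) and Chernoff's inequality, every vertex $h$ always forms unseen pairs with $\Omega(w)$ isolated portals of each colour $c$. Also, since $\varphi^2n\ge(\log n)/\omega^6$, w.v.h.p.\ $|W_c\cap W_{c'}|\le\omega^7\varphi^2n$ for all distinct colours $c,c'$ of the same type.

Consider a valid request of colour $c$ at $h$, and let $P$ be the above set of portals. Suppose that $h$ has $N$ valid requests of this type. For $z\in P$, let $\nu(z)$ be the number of these requests whose colour is reserved by $z$. By the Cauchy--Schwarz inequality, our request is served at rate at least
\[\frac1{8n}\sum_{z\in P}\frac1{\nu(z)}\ge\frac{|P|^2}{8n\,(2\varphi n+N\omega^7\varphi^2n)}=\Omega\Big(\min\Big\{\varphi,\frac1{N\omega^7}\Big\}\Big).\]
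The same bound applies to all $N$ requests. So either our request is served at rate $\Omega(\varphi)$, or requests at $h$ are served at total rate $\Omega(\omega^{-7})$.

Suppose that a token stays in its closing phase for time $y$. It has at least $J$ valid requests throughout, so one of two events occurs. The first is that the compensator of its closing reaches $\Omega(J\varphi y)\gg\log n$ and yet it is not closed. The second is that the number of requests served at the $2J$ vertices holding its requests has compensator $\Omega(Jy/\omega^7)\gg JH+\log n$, although this number is at most $2JH$. By Lemma~\ref{lem count}, w.v.h.p.\ neither event occurs. A union bound and Lemma~\ref{lem branch} finish the proof.
\end{proof}

\stage{Stage 5: closing the cycles.}{times $T-y$ to $T$}
Every vertex outside $W_c^*$ now has degree 2 in $L_c$, and every non-trivial path of $L_c$ joins two portals. Let $M_c$ be the set of these pairs of portals. An admissible Hamilton cycle of $G_c+M_c$ gives a Hamilton cycle of colour $c$ on $V$, by replacing each pair with its path.

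Painter applies the reserve rule again, and we add to $G_c$ every booster that gets colour $c$. By Lemma~\ref{lem graph}(iv), until an admissible Hamilton cycle appears there are $\Omega(w^2)$ unseen uncrowded boosters. So boosters are added at rate $\Omega(w/\ell)$. Since $y\gg\ell$, Lemma~\ref{lem count} shows that w.v.h.p.\ the required $O(w)$ boosters arrive in time. Hence a.a.s.\ every main colour is Hamiltonian at time $T<\tau$. All later edges are spare.

\section{Proof for the spare colours}

We now treat all three regimes. In the sparse regime, every edge is spare and no vertex is busy. There we choose $g$ with
\[k+\log\log n\ll g\ll k\log((\log n)/k),\]
which implies $g=o(\log n)$. We then set $t_3=g$, $t_4=2g$, $t_5=T-\sqrt{RS}$ and $U=\{v:\deg_{t_3}(v)<k\}$, and fix $\eta$ as in Lemma~\ref{lem graph}(ii). In every regime, a.a.s.\ $|U|\le n/\omega$.

Some spare edges will be \emph{credited} to one or both of their ends. A vertex is \emph{light} while it has fewer than $R/3$ credited edges, and \emph{full} once it has $102R$. Let $Z$ and $X$ be the sets of vertices that are not full at times $t_4$ and $t_5$, respectively. The set of \emph{privileged} vertices is $V$ until $t_3$, then $U$ until $t_4$, and then $Z$. Painter colours a spare edge as follows.
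\begin{itemize}
\item If both ends are privileged, she picks a uniformly random spare colour that appears on no edge credited to a light end. There are at least $R/3$ choices. The edge is credited to its light ends.
\item If exactly one end is privileged, that end \emph{owns} the edge. If neither is privileged and the time is at most $t_4$, a fair coin selects the owner. The edge gets the first among the spare colours that appear least often on the owner's credited edges. It is credited to the owner, with one exception: an owner with at least $2R$ credited edges gets no credit while it is busy or while more than $n/\omega$ vertices are busy.
\item If neither end is privileged and the time exceeds $t_4$, she picks a uniformly random spare colour.
\end{itemize}
At each vertex, the numbers of credited edges of any two spare colours differ by at most one. In each colour, the first two edges credited to $v$ are its \emph{base edges}, and the next $100$ are its \emph{out-edges}.

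\begin{lemma}\label{lem full}
A.a.s.\ $|Z|\le n/(S\log^2n)$, and every $v\in X$ has $\deg_{t_5}(v)\le2k+o(S)$. Outside the sparse regime, every vertex of $X$ also lies in $U$ and is light at time $t_4$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem count} and~\ref{lem busy}(a), w.v.h.p.\ each vertex receives at most $R_0$ edges from $U$ during $(t_3,t_4]$, and at most $R_0$ edges while more than $n/\omega$ vertices are busy. If $|Z|\le n/\omega$, it also receives at most $R_0$ edges from $Z$ during $(t_4,T']$.

In the sparse regime, every vertex gains credited edges at rate at least $1/3$ during $(t_3,t_4]$. So it lies in $Z$ with probability $e^{-\Omega(g)}$, and Markov's inequality bounds $|Z|$. W.v.h.p.\ all degrees at time $t_4$ are $o(\log n)$. After $t_4$, every edge from $v\in Z$ to $V\setminus Z$ is credited to $v$. This gives the claim about $X$.

In the other regimes we use Lemma~\ref{lem busy}. A vertex $v\in U$ that is not full at time $t\in\{t_4,t_5\}$ has always been privileged. All but $O(R_0)$ of its spare edges are thus credited to it, so $\deg_t(v)\le2k+101R$. For $t=t_4$, this has probability at most $n^{-0.99}$ in the dense regime, by Lemma~\ref{lem graph}(ii). In the intermediate regime it has probability $n^{-\Omega(1)}$, by Chernoff's inequality.

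For $v\notin U$, imagine that the coin is tossed for every edge. With probability $1-e^{-\Omega(S)}$, $v$ wins the toss for $\Omega(S)$ edges to $V\setminus U$ during $(t_3,t_4]$. All but $O(R_0)$ of these are credited to $v$, so $v\notin Z$. Markov's inequality now bounds $|Z|$.

Finally, suppose that $v\in Z$ lies outside $U$, or lies in $U$ and is not light at time $t_4$. In the second case $v$ is no longer busy. In both cases, all but $O(R_0)$ of the edges arriving at $v$ during $(t_4,t_5]$ are credited to it. Since $v$ is not late, $v\notin X$.
\end{proof}

\begin{lemma}\label{lem hitting}
A.a.s.\ every vertex has two base edges of each spare colour at time $\tau$.
\end{lemma}
\begin{proof}
Condition on the history up to $t_4$, with $|Z|$ as in Lemma~\ref{lem full}. For $v\in Z$, let $A_v$ be the number of edges from $v$ to $V\setminus Z$ arriving during $(t_4,T]$, and let $B_v$ be the number of edges from $v$ to $Z$ arriving during $(t_4,T']$. These variables are independent, and $\Prob(B_v\ge1)=O(1/\log^2n)$.

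Suppose that $v\in U$ is light at time $t_4$. Then all its spare edges so far are credited to it. So are all its later spare edges to $V\setminus Z$, until it has $2R$ credited edges. Its main degree is at most $2(k-R)$, while $\deg_\tau(v)\ge2k$ and $T<\tau\le T'$. So if $v$ has fewer than $2R$ credited edges at time $\tau$, then $B_v\ge1$ and $\deg_{t_4}(v)+A_v<2k$. By independence, this has conditional probability at most
\[\frac{\Prob(B_v\ge1)}{\Prob(B_v=0)}\,\Prob(\deg_T(v)<2k).\]
Taking expectations and summing over $v$ gives $O(1/\log n)$, by the definition of $T$. By Lemma~\ref{lem full}, this finishes the proof outside the sparse regime.

In the sparse regime, every vertex that is light at time $t_4$ lies in $U$. Any other vertex of $Z$ can fail only if $A_v<5k/3$. The variable $A_v$ is binomial with $n-O(n/\log^3n)$ trials and success probability $p(T-2g)$. So $\Prob(A_v=j)\le e^{O(g)}b_j$ for $j<2k$, with $b_j$ as in~\eqref{eq ratio}. Therefore
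\[\Prob(A_v<5k/3)\le e^{O(g)}\Big(\frac{3k}{\log n}\Big)^{\lfloor k/3\rfloor}\frac{\log n}n=o(1/n).\qedhere\]
\end{proof}

For a spare colour $c$, let $Q_c$ be the graph formed at time $\tau$ by the base edges of colour $c$ of the vertices in $X$.

\begin{lemma}\label{lem forest}
A.a.s.\ $|X|\le n^{0.02}$ and, for every spare colour $c$, the graph $Q_c$ is a linear forest whose set of interior vertices is $X$. Moreover, every vertex has at most ten out-edges of colour $c$ that end in $V(Q_c)$.
\end{lemma}
\begin{proof}
Let $X^*=\{v:\deg_{t_5}(v)\le2k+\eta S\}$. By Lemmas~\ref{lem graph}(ii) and~\ref{lem full}, a.a.s.\ $X\subseteq X^*$ and $|X^*|\le n^{0.02}$.

Outside the dense regime, $T'$ is polylogarithmic. The expected number of paths of length at most 4 between vertices of $X^*$ at time $T'$ is then at most $n^{1-1.98+o(1)}=o(1)$. So a.a.s.\ $Q_c$ consists of disjoint paths of length 2, and each vertex has neighbours in at most one of them.

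In the dense regime, $T'-t_1=O(k_2)\le n^{0.51}$. Since $\sqrt{k_2\log n}=o(S)$, w.v.h.p.\ every degree grows by $d(t_5)-d(t_1)+o(S)$ during $(t_1,t_5]$. Hence the set
\[X'=\{v:\deg_{t_1}(v)+d(t_5)-d(t_1)\le2k+\eta S/2\},\]
which is known at time $t_1$, satisfies $X\subseteq X'\subseteq X^*$. Until $t_1$ all vertices have at most $R_0$ spare edges and are thus light. So each spare colour forms a matching at time $t_1$.

Let $Y_c$ consist of $X'$ and the ends of the current base edges of colour $c$ of its vertices. Then $|Y_c|\le3|X'|$. The colour of an edge owned by $v$ does not depend on its other end, and an edge with two privileged ends gets any given colour with probability at most $3/R$. So the rate at which $v\in X'$ gains a base edge that ends in $Y_c$, where $c$ is the colour of that edge, is $O(|X'|/n)$. The expected number of such edges after $t_1$ is $O(n^{0.04+0.51-1})=o(1)$. Thus a.a.s.\ each base edge gained by $X'$ after $t_1$ ends at a new vertex, and $Q_c$ has the stated form.

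Finally, fix a vertex $x$ and a colour $c$. The number of out-edges of $x$ of colour $c$ that end in $Y_c$ grows in two ways. Either a new out-edge lands in $Y_c$, or a new base edge of $X'$ lands on the end of one of at most 100 out-edges. The total rate is $O(|X'|/n)$, so the compensator is $O(n^{-0.47})$. By Lemma~\ref{lem count}, this number reaches ten with probability $O(n^{-4})$. A union bound completes the proof.
\end{proof}

\begin{lemma}\label{lem expand}
There is a constant $\alpha>0$ such that a.a.s., for every spare colour $c$ and every $A\subseteq V\setminus X$ with $1\le|A|\le\alpha n$, the out-edges of colour $c$ of the vertices in $A$ end in more than $20|A|$ distinct vertices.
\end{lemma}
\begin{proof}
Consider a moment before $t_5$ at which a vertex $x$ can gain an out-edge. Then the time exceeds $t_3$, $x$ is not busy, and $O(n/\omega)$ vertices are busy or privileged. So $x$ forms unseen pairs with $\Omega(n)$ vertices that are neither. Each such pair is credited to $x$ on arrival with probability at least $1/4$, since Painter tries to close a token only with probability $1/2$. Hence, given the past, a new out-edge of $x$ ends in a fixed set $B$ with probability $O(|B|/n)$.

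For a constant $C_2$, the failure probability is therefore at most
\[R\sum_{1\le a\le\alpha n}\binom na\binom n{20a}\Big(\frac{C_2a}n\Big)^{100a},\]
which is $o(1)$ if $\alpha$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
It remains to find a Hamilton cycle in each spare colour $c$. Condition on the history up to $t_5$, and let $G_c$ be the graph of out-edges of colour $c$ inside $V\setminus X$. The forest $Q_c$ is not yet known, so we consider all possibilities for its ends.

Fix a set $M$ of at most $n^{0.02}$ disjoint pairs in $V\setminus X$. Let $I_M$ be the set of vertices of $V\setminus X$ not covered by $M$, and suppose that $(G_c,I_M)$ is an $\alpha$-expander. During the first half of $(t_5,T]$, add to $G_c$ each booster that gets colour $c$.

By Lemma~\ref{lem graph}(iv), until an admissible Hamilton cycle appears, boosters disjoint from $Z$ arrive at rate $\Omega(n)$. So, with probability $1-e^{-\Omega(n)}$, either such a cycle appears or $\Omega(n\sqrt{RS})$ of these boosters arrive. Only $O(nS/\omega^{11})=o(n\sqrt{RS})$ of them get a main colour, and none do in the sparse regime. Each of the others gets colour $c$ with conditional probability $1/R$. Since $\sqrt{S/R}\to\infty$, Lemma~\ref{lem count} shows that an admissible Hamilton cycle appears with probability $1-e^{-\Omega(n)}$. There are only $\exp(O(n^{0.02}\log n))$ choices of $c$ and $M$, so a.a.s.\ this happens for all of them.

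Now let $M$ consist of the pairs of ends of the paths of $Q_c$. By Lemmas~\ref{lem forest} and~\ref{lem expand}, $|N[A]\cap I_M|>10|A|$ in the original graph $G_c$ whenever $1\le|A|\le\alpha n$. So this $M$ is among those considered. Replacing its pairs by the paths of $Q_c$ gives a Hamilton cycle of colour $c$ at time $\tau$.
\end{proof}

\section{Proof of Proposition~\ref{prop}}

Fix a small constant $\gamma>0$. Call $j\le k$ \emph{successful} if at least $j$ colour classes are Hamiltonian at round $\tau_{2j}$. In that case, let $vu$ be the edge of this round, where $v$ now has degree $2j$. Then $v$ has exactly two edges in each of $j$ Hamiltonian classes. So $vu$ gets the unique colour $c_j$ in which $v$ had exactly one edge, and this class already contained a Hamilton path from $v$ to $u$. It was not Hamiltonian before, so the colours $c_j$ are distinct. Call a successful $j$ \emph{cheap} if the class $c_j$ has at most $(1+\gamma)n$ edges at round $\tau_{2j}$.

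In a graph with at most $(1+\gamma)n$ edges, Hamilton paths from $v$ can end at only $O(\gamma n)$ vertices. Indeed, fix one such path $P$. If another one ends at an interior vertex $u$ of $P$, it omits an edge $uu'$ of $P$. Then $u'$ is an end of $P$ or meets one of the at most $\gamma n+1$ edges outside $P$.

Condition on the history up to round $\tau_{2j-2}$. Two vertices have degree below $2j$ just before round $\tau_{2j}$ with probability $O(1/n)$: once they are the last two and both have degree $2j-1$, the next edge that meets them must join them. Otherwise there is a single last vertex $v$, and its next edge goes to a uniformly random one of its $n-2j\ge2\eps n$ non-neighbours. So $j$ is cheap with conditional probability at most $C_3\gamma$, where $C_3$ depends only on $\eps$.

Hence at least $k/2$ indices are cheap with probability at most $2^k(C_3\gamma)^{k/2}$, which is $o(1)$ for small $\gamma$. If all $j\le k$ are successful and fewer than $k/2$ are cheap, then $\tau_{2k}\ge(1+\gamma/2)kn$. But $k\gg\log n$, so Chernoff's inequality gives $\tau_{2k}=(1+o(1))kn$ a.a.s. \qed

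\end{document}
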